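\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cut}[1]{\|#1\|_\square}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{Large deviations for Random Geometric Graphs\\ in general product geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

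\begin{abstract}
We study dense random geometric graphs whose $n$ vertices are random points of a $d$ dimensional product space, such as the hypercube, a Hamming space or an $\ell_q$ torus. Adjacency is decided by a fixed rule applied to finitely many additive similarities. We prove a full large deviation principle in the cut metric for all growth rates of $d$, and we find the exact exponent of the probability of being complete when $d\gtrsim n^2$. The rate function combines a Fredholm determinant with a condensation effect that depends on the geometry. As an application, we show that when $d\gtrsim n^2$ every such graph is complete or empty with probability at least $2^{-(1+o(1))\binom n2}$. Thus Erd\H{o}s's Ramsey multiplicity conjecture holds at the exponential scale throughout this class, and no first moment argument within it can improve the base $\sqrt2$ in the diagonal Ramsey lower bound.
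\end{abstract}

\section{Introduction}

Rare events in the dense Erd\H{o}s--R\'enyi graph are described by a single theorem, the large deviation principle of Chatterjee and Varadhan~\cite{CV}. It rests on the independence of the edges. In a random geometric graph (RGG) the edges are functions of latent positions, so a rare event can also be produced by moving the points collectively. In high dimensions the two mechanisms compete.

Deka, Luo and Wu~\cite{DLW} studied this competition for spherical and Gaussian RGGs. They showed that an excess of edges has probability $\exp(-\Theta(\min(n^2,n\sqrt d)))$, and they bounded the probability that the graph is complete. Their exponents are determined at best up to constant factors. The constants matter in Ramsey theory: Ma, Shen and Xie~\cite{MSX} improved Erd\H{o}s's off-diagonal lower bound exponentially by estimating clique probabilities at $d\asymp n^2$. Their gain vanishes on the diagonal, which raises the question of whether another geometry or adjacency rule could do better.

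We compute exact rates for a general class of RGGs on product spaces, where neither rotation invariance nor an explicit density is available. Table~\ref{tab} summarizes the result. We then answer the Ramsey question negatively for the whole class when $d\gtrsim n^2$.

\begin{table}[ht]
\centering
\begin{tabular}{||c|c|l||}
\hline
Regime & Speed & Rate function\\
\hline\hline
$d\gg n^2$ & $n^2$ & Erd\H{o}s--R\'enyi relative entropy\\
\hline
$d\asymp n^2$ & $n^2$ & entropy, Fredholm determinant and condensation\\
\hline
$1\ll d\ll n^2$ & $n\sqrt d$ & condensation only\\
\hline
\end{tabular}
\caption{The three regimes. Condensation means a strong bias in $O(\sqrt d)$ coordinates.}\label{tab}
\end{table}

\subsection{Related works}
The closest work is~\cite{DLW}. Clique probabilities in the spherical and Gaussian models, with $d/n^2$ a large constant, are estimated in~\cite{MSX,HMS,LN}. Typical behaviour is better understood: for the detection of geometry see~\cite{BDER,DMSWX}, and~\cite{BB} for the torus. The dependence of our rate on the geometry resembles the non-universality found for the top eigenvalue of Wigner matrices in~\cite{AGH}.

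Erd\H{o}s~\cite{Erd} conjectured that in any two-colouring of a large complete graph, asymptotically at least a $2^{1-\binom n2}$ fraction of the $n$-sets are monochromatic. Thomason~\cite{Tho} disproved this by a constant factor. To our knowledge it is open whether $2^{-(1+o(1))\binom n2}$ is a valid lower bound; see~\cite{Con} for a weaker one.

\subsection{Organization of the paper}
Section~\ref{s.def} defines the model and the rate functions, and Section~\ref{s.main} states the results. Section~\ref{s.tools} collects the tools. Section~\ref{s.ldp} proves the large deviation principle, and Section~\ref{s.clique} treats cliques.

\subsection{Definitions and Notations}\label{s.def}

\paragraph{Random geometric graphs.}
Fix a standard probability space $(\Omega,\pi)$ and a symmetric measurable $\kappa:\Omega^2\to\R^r$ with
\[
|\kappa|\le K,\qquad \int\kappa(x,y)\,\pi(dy)=0\ \text{ for all }x,\qquad \iint\kappa\kappa^{\mathsf T}\,d\pi\,d\pi=I_r .
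\]
Fix a Borel set $A\subset\R^r$ with Lebesgue-null boundary, such that $A$ and $A^c$ have positive measure. Let $X_i^l$, for $i\le n$ and $l\le d$, be i.i.d.\ with law $\pi$. The graph $G$ on $[n]$ joins $i$ and $j$ when
\[
S_{ij}:=\frac1{\sqrt d}\sum_{l=1}^d\kappa(X_i^l,X_j^l)\in A .
\]
After centring and scaling, this covers the distance graphs of $\{\pm1\}^d$, of $[q]^d$, and of the $\ell_q$ torus with $q<\infty$. It also covers indefinite forms, non-monotone rules and Boolean combinations of several such graphs.

Throughout, $d\to\infty$ and $\alpha_n:=n/\sqrt d\to\alpha\in[0,\infty]$. The \emph{speed} is $v_n=n^2/2$ if $\alpha<\infty$, and $v_n=n\sqrt d/2$ if $\alpha=\infty$. We write $H(\cdot|\cdot)$ for relative entropy and $\gamma_m=\mathcal N(m,I_r)$. Constants $c,C$ do not depend on $n$.

\paragraph{Kernels and arrays.}
A \emph{kernel} is a symmetric function $\theta\in L^2([0,1]^2;\R^r)$, and $\cut\theta=\sup_{B,B'}|\int_{B\times B'}\theta|$. A \emph{step} kernel is constant on the blocks of a partition of $[0,1]$ into finitely many equal intervals. An \emph{array} is a symmetric $n\times n$ table of vectors with zero diagonal, viewed as a kernel. A fixed kernel is used as an array by averaging it over the cells and deleting the diagonal, which changes it by $o(1)$ in $L^2$. We use three standard facts~\cite{Lov,BCCZ}.
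\begin{itemize}
\item[(F1)] Uniformly bounded kernels tend to $0$ in cut norm if and only if their components tend to $0$ in operator norm, and if and only if the $4$-cycle densities of their components tend to $0$.
\item[(F2)] For a bounded array $g$ and $\delta>0$, the vertices can be split into $C_\delta$ classes so that the block average $\bar g$ satisfies $\cut{g-\bar g}\le\delta$. By truncation, an $L^2$ ball of arrays is covered by $e^{C_\delta n}$ cut balls of radius $\delta$.
\item[(F3)] An $L^2$-bounded sequence of arrays has a subsequence that converges in cut norm after relabelling the vertices.
\end{itemize}

\paragraph{Rate functions.}
Let $T_\theta$ be the operator on $L^2([0,1]\times\Omega)$ with integral kernel $\theta(u,v)\cdot\kappa(x,y)$. Its Hilbert--Schmidt norm is $\|\theta\|_2$. A \emph{profile} $\phi=(\phi_u)_{u\in[0,1]}$ is a measurable family of probability densities on $(\Omega,\pi)$. Set
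\[
\kappa[\phi](u,v)=\iint\kappa(x,y)\phi_u(x)\phi_v(y)\,d\pi\,d\pi,\qquad
\Ent\phi=\iint\phi\log\phi,\qquad
\sigma(\theta)=\sup_{\phi}\frac{\ip\theta{\kappa[\phi]}}{2\Ent\phi},
\]
where the supremum is over $0<\Ent\phi<\infty$. The function $\sigma$ is sublinear. Profiles close to $1$ show that $T_\theta\preceq\sigma(\theta)I$ and $\sigma\ge0$. Pinsker's inequality gives $\sigma(\theta)\le K\|\theta\|_2$.

Let $L(x)=-\log(1-x)-x$, with $L=\infty$ on $[1,\infty)$. For $\alpha<\infty$ define
\[
\Lambda(\theta)=\begin{cases}\alpha^{-2}\tr L(\alpha T_\theta)&\text{if }\alpha\sigma(\theta)<1,\\ \infty&\text{otherwise,}\end{cases}
\qquad J(\mu)=\sup_{\theta\text{ bounded}}\{\ip\theta\mu-\Lambda(\theta)\}.
\]
For $\alpha=0$ this is read as $\Lambda(\theta)=\frac12\|\theta\|_2^2$. For $\alpha=\infty$, let $J(\mu)$ be the supremum of $\ip\theta\mu$ over bounded $\theta$ with $\sigma(\theta)<1$.

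Block averaging does not increase $\sigma$ (average the profile) or $\Lambda$ (it compresses $T_\theta$). Hence it does not increase $J$, and for a step kernel $\mu$ the supremum may be restricted to step kernels on the same partition.

A \emph{field} $\rho=(\rho_{uv})$ is a symmetric measurable family of laws on $\R^r$ whose means form a kernel $\mu$. Its cost is
\[
\cI(\rho)=J(\mu)+\iint H\big(\rho_{uv}\,\big|\,\gamma_{\mu(u,v)}\big)\,du\,dv .
\]
When $\alpha=\infty$, we set $\cI(\rho)=\infty$ unless $\rho_{uv}=\gamma_{\mu(u,v)}$ almost everywhere. The graphon $(u,v)\mapsto\rho_{uv}(A)$ is denoted by $\rho(A)$.

\section{Main Results}\label{s.main}

We begin with the probability of a complete graph.

\begin{theorem}\label{t.clique}
If $\alpha<\infty$, then
\[
-\binom n2^{-1}\log\PP(G\text{ is complete})\longrightarrow\cC(A):=\inf\{\cI(\rho):\rho(A)\equiv1\}\in[0,\infty].
\]
If $A$ is convex, the infimum may be restricted to constant fields.
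\end{theorem}

The next theorem says that no geometry and no rule can suppress both colours at once.

\begin{theorem}\label{t.ramsey}
For every $(\Omega,\pi,\kappa,A)$ and every $d\gtrsim n^2$,
\[
\PP(G\text{ is complete or empty})\ge2^{-(1+o(1))\binom n2}.
\]
\end{theorem}

Consequently, the same colouring on $2^{(1/2+\varepsilon)n}$ random points has $e^{\Omega(n^2)}$ monochromatic copies of $K_n$ in expectation. Both theorems rest on the following description of all macroscopic rare events.

\begin{theorem}\label{t.ldp}
For every $\alpha\in[0,\infty]$, the graph $G$ satisfies a large deviation principle on the space of unlabelled graphons with the cut metric. The speed is $v_n$, and the good rate function is
\[
I(W)=\inf\{\cI(\rho):\rho(A)\text{ represents }W\}.
\]
\end{theorem}

The contraction principle then gives large deviation principles for the edge density and for every subgraph density. For $\alpha=0$ we have $\cI(\rho)=\iint H(\rho_{uv}|\gamma_0)$, so $I$ is the Erd\H{o}s--R\'enyi rate with $p=\gamma_0(A)$.

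\begin{remark}[The rate depends on more than the spectrum]
Take $\Omega=[q]$ uniform, $\kappa=(q\mathbf 1_{x=y}-1)/\sqrt{q-1}$, and $\beta=\alpha/\sqrt{q-1}\in(0,\infty)$. For a constant kernel $m$,
\[
J(m)=\sup_{\beta\theta<\tau_q}\{\theta m-\beta^{-2}L(\beta\theta)\},\qquad \tau_2=1,\quad \tau_q=\frac{2(q-1)\log(q-1)}{q(q-2)}<1\quad(q\ge3).
\]
Here $q\tau_q$ is the critical point of the Curie--Weiss--Potts model~\cite{EW}. For the hypercube, $J(m)=\beta^{-2}(\beta m-\log(1+\beta m))$ is the chi-square rate. For $q\ge3$, $J$ is affine for large $m$, because the Potts transition is of first order.
\end{remark}

\begin{remark}[Theorem~\ref{t.ramsey} fails for the geometric mean]
Take the hypercube and $A_\pm=\{\pm z>0\}$. The half-normal law has mean $\sqrt{2/\pi}$ and variance $1-2/\pi$. Expanding Theorem~\ref{t.clique} around it gives
\[
\cC(A_\pm)=\log2\mp\frac\alpha3\Big(\frac2\pi\Big)^{3/2}+\frac{4-\pi}{\pi^3}\,\alpha^2+O(\alpha^3).
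\]
So for small $\alpha>0$, the product of the two probabilities is exponentially smaller than in $G(n,1/2)$.
\end{remark}

\begin{remark}[Scope]
We assume $\kappa$ is bounded, so the two models of~\cite{DLW} are not themselves special cases. The rule $A$ is fixed, which excludes arithmetic rules such as parities. We do not settle Erd\H{o}s's conjecture at the exponential scale for arbitrary colourings.
\end{remark}

\section{Tools and Proof Outline}\label{s.tools}

\subsection{A single coordinate}

For $x\in\Omega^n$ and an array $\theta$, put $Y_{ij}=\kappa(x_i,x_j)$ and $U_\theta=\frac1n\sum_{i<j}\theta_{ij}\cdot Y_{ij}$. The \emph{drift} of a law $Q$ on $\Omega^n$ is the array $a(Q)=\sqrt d\,\E_QY$. Thus $\ip\theta{a(Q)}=2\alpha_n^{-1}\E_QU_\theta$. The first lemma uses the pinning argument of~\cite{Mon,RT}.

\begin{lemma}\label{l.pin}
Let $H=H(Q|\pi^n)<\infty$ and $0<\varepsilon\le1/2$. For every array $\theta$,
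\[
(1-\varepsilon)^2\,\E_QU_\theta\le\sigma(\theta)H+K\|\theta\|_2\sqrt{H/\varepsilon}.
\]
In particular, $\E_{\pi^n}e^{U_\theta}$ is bounded when $\|\theta\|_2$ is bounded and $\sigma(\theta)\le1-c$.
\end{lemma}

\begin{proof}
Let $B$ contain each vertex independently with probability $s$. Let $F(s)$ be the sum over $i$ of the expected entropy, relative to $\pi$, of the conditional law of $x_i$ given $x_{B\setminus\{i\}}$. The chain rule in a random order gives $\int_0^1F=H$. Differentiation gives a sum of conditional mutual informations,
\[
F'(s)=\sum_{i\ne j}\E\,\mathrm I\big(x_i;x_j\mid x_{B\setminus\{i,j\}}\big)\ge0 .
\]
Hence $(1-s)F(s)\le H$ for all $s$, and we can fix $s\le\varepsilon$ with $F'(s)\le2H/\varepsilon$.

Let $\phi_i$ be the conditional density of $x_i$ given $x_B$ if $i\notin B$, and let $\phi_i=1$ if $i\in B$. Then $n\E\Ent\phi=(1-s)F(s)\le H$. Pinsker's inequality on the event $\{i,j\notin B\}$ gives
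\[
(1-s)^2\E_QY_{ij}=\E\kappa[\phi]_{ij}+e_{ij},\qquad\sum_{i\ne j}|e_{ij}|^2\le2K^2F'(s).
\]
Multiply by $\theta_{ij}/n$ and sum over $i<j$. The definition of $\sigma$ and Cauchy--Schwarz give the inequality. The last claim follows from $\log\E e^{U}=\sup_Q\{\E_QU-H(Q|\pi^n)\}$.
\end{proof}

When $\alpha\sigma(\theta)<1$, the gradient of $\Lambda$ is given by $\ip\zeta{\nabla\Lambda(\theta)}=\tr[T_\zeta T_\theta(I-\alpha T_\theta)^{-1}]$. The operator here splits as
\begin{equation}\label{e.split}
T_\theta(I-\alpha T_\theta)^{-1}=T_\theta+\alpha\,T_\theta(I-\alpha T_\theta)^{-1}T_\theta .
\end{equation}
So $\nabla\Lambda(\theta)$ is a bounded kernel if $\theta$ is, and a step kernel if $\theta$ is.

\begin{lemma}\label{l.pert}
Let $\eta$ range over uniformly bounded kernels with $\cut\eta\to0$. Then $\sigma(\eta)\to0$. If $\alpha<\infty$ and $\alpha\sigma(\theta)<1$, then
\[
\|\nabla\Lambda(\theta+\eta)-\nabla\Lambda(\theta)-\eta\|_2\to0,\qquad\Lambda(\theta+\eta)=\Lambda(\theta)+\tfrac12\|\eta\|_2^2+o(1).
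\]
\end{lemma}

\begin{proof}
By (F1), $\|T_\eta\|_{\rm op}\to0$. Split $\phi-1$ according to whether $\phi\le R$ or $\phi>R$. The first part has squared $L^2$ norm at most $C_R\Ent\phi$. The second has $L^1$ norm at most $\Ent\phi/(\log R-1)$. Both have $L^1$ norm at most $2$. Since $\ip\eta{\kappa[\phi]}=\ip{\phi-1}{T_\eta(\phi-1)}$, we get $\sigma(\eta)\le C_R\|T_\eta\|_{\rm op}+C/\log R$ for large $R$. This proves the first claim.

Next, $T_\eta\to0$ in the Schatten $4$-norm. The last term of~\eqref{e.split} is continuous from this norm to the Hilbert--Schmidt norm, which gives the second claim. Integrating it along the segment from $\theta$ to $\theta+\eta$ gives the third, since $\eta\to0$ weakly.
\end{proof}

For $\alpha<\infty$ define
\[
\Lambda_n(\theta)=2\alpha_n^{-2}\log\E_{\pi^n}e^{\alpha_nU_\theta},\qquad h(Q)=2\alpha_n^{-2}H(Q|\pi^n),\qquad dQ_\theta\propto e^{\alpha_nU_\theta}d\pi^n .
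\]
The entropy inequality reads
\begin{equation}\label{e.dv}
h(Q)\ge\ip\theta{a(Q)}-\Lambda_n(\theta),\qquad\text{with equality for }Q=Q_\theta .
\end{equation}

\begin{lemma}\label{l.one}
Let $\alpha<\infty$. Uniformly over arrays with $\|\theta\|_\infty\le C$ and $\alpha\sigma(\theta)\le1-c$,
\[
\Lambda_n(\theta)-\Lambda(\theta)\to0,\qquad\|a(Q_\theta)\|_\infty=O(1),\qquad\|a(Q_\theta)-\nabla\Lambda(\theta)\|_2\to0 .
\]
\end{lemma}

\begin{proof}
We use the classical cycle expansion for degenerate $U$-statistics. The $m$-th cumulant of $U_\theta$ is a sum over connected multigraphs with $m$ edges and no vertex of degree one. Such a multigraph has at most $m$ vertices, with equality only for a cycle. So for $m\ge2$ the cumulant is $\frac12(m-1)!\tr T_\theta^m+O_m(1/n)$.

By Lemma~\ref{l.pin}, $\E e^{zU_\theta}$ is uniformly bounded on a fixed complex neighbourhood of $[0,\alpha]$. So is $\exp(\frac12\tr L(zT_\theta))$. The differences of their Taylor coefficients at $0$ tend to zero, and the first two differences vanish. By Montel's theorem, the difference of the two functions divided by $z^2$ tends to zero uniformly near $[0,\alpha]$. This proves the first claim.

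Fix $i\ne j$ and write $\alpha_nU_\theta=V+V_i+V_j+V_{ij}$, grouping the terms by which of $i,j$ they involve. Then $V_{ij}=O(d^{-1/2})$, while $V_i$ and $V_j$ are bounded and have $L^p$ norms $O_p(\sqrt{n/d})$. As $\kappa$ is centred in each variable,
\[
\E[Y_{ij}e^{V+V_i+V_j}]=\E[Y_{ij}e^V(e^{V_i}-1)(e^{V_j}-1)]=O(n/d)=O(d^{-1/2}).
\]
Here we used H\"older's inequality and Lemma~\ref{l.pin}. Since $\E e^{\alpha_nU_\theta}\ge1$, the second claim follows.

For $\|\zeta\|_\infty\le1$, the convex function $t\mapsto\Lambda_n(\theta+t\zeta)$ is uniformly close to $\Lambda(\theta+t\zeta)$ near $t=0$. The latter has bounded second derivative, so the derivatives at $0$ are uniformly close. This is the third claim in $L^1$, and boundedness upgrades it to $L^2$.
\end{proof}

\subsection{Revealing the coordinates}

Let $\Q$ be a law of all the variables $X_i^l$, and put $\cH=H(\Q|\PP)$. Let $\cF_l$ be generated by the first $l$ coordinates, and let $Q_l$ be the conditional law of the $l$-th coordinate given $\cF_{l-1}$. Write $H_l=H(Q_l|\pi^n)$, so that $\cH=\sum_l\E_\Q H_l$. With $Y^l_{ij}=\kappa(X_i^l,X_j^l)$, set
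\[
t_l=\frac ld,\qquad a_l=a(Q_l),\qquad S_l=\frac1{\sqrt d}\sum_{k\le l}Y^k,\qquad M_l=S_l-\frac1d\sum_{k\le l}a_k .
\]
Then $M$ is a $\Q$-martingale.

Let $g(t,u,v,z)\in\R^r$ be bounded, a step kernel in $(u,v)$, and Lipschitz in $(t,z)$. Define arrays by $R_0=0$ and, entrywise,
\begin{equation}\label{e.R}
g_l=g(t_{l-1},\cdot,R_{l-1}),\qquad R_l=R_{l-1}+g_l/d+M_l-M_{l-1}.
\end{equation}
Let $Z^{uv}$ solve $dZ_t=g(t,u,v,Z_t)\,dt+dB_t$ with $Z_0=0$, where $B$ is a standard Brownian motion in $\R^r$.

\begin{lemma}\label{l.noise}
Suppose $\cH=O(v_n)$. The following hold under $\Q$.
\begin{itemize}
\item[(a)] $\frac1d\sum_l\E\|a_l\|_2$ and $\E\|S\|_2$ are bounded.
\item[(b)] The average over $l$ and $i\neq j$ of $\E\big|\E[Y^l_{ij}(Y^l_{ij})^{\mathsf T}|\cF_{l-1}]-I_r\big|$ tends to $0$.
\item[(c)] Let $\psi(u,v,z)$ be bounded, a step kernel in $(u,v)$, and continuous in $z$. For each $t$, the array $\psi(\cdot,R_{\lfloor td\rfloor})$ converges in probability, in cut norm, to $\E\psi(u,v,Z_t^{uv})$.
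\item[(d)] $\max_l\E\cut{M_l}\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
Lemma~\ref{l.pin} gives $\|a_l\|_2\le C\alpha_n^{-1}(H_l+\sqrt{H_l})$. The first quantity in (a) is therefore $O(\cH/(n\sqrt d)+\sqrt\cH/n)=O(1)$. Since $\E\|M_d\|_2^2\le K^2$, the second is bounded too.

By Han's inequality, the marginal of $Q_l$ on four random vertices has average relative entropy at most $4H_l/n$. Since $\cH=o(nd)$, this marginal is on average within $o(1)$ of $\pi^4$ in total variation. This gives (b).

Under $\pi^4$, the vectors $Y_e$ on the edges of a $4$-cycle are centred and uncorrelated. By the martingale central limit theorem, the entries of $M$ on a random $4$-cycle therefore converge to independent Brownian motions. This remains true given the blocks containing the four vertices. The corresponding entries of $R$ converge to independent copies of the processes $Z^{uv}$. So the expected $4$-cycle density of each component of the difference in (c) tends to $0$, and (F1) gives (c).

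Finally, apply (c) with $g=0$ to odd truncations of $M_d$. The $L^2$ bound then gives $\E\cut{M_d}\to0$, and (d) follows by Jensen's inequality.
\end{proof}

\subsection{Proof outline}
We treat the coordinate index as time and follow the weak convergence method of~\cite{DE}. Lemmas~\ref{l.pert} and~\ref{l.one} show that the cost of tilting one coordinate splits into two parts. A macroscopic tilt $\theta$ moves the mean kernel $\mu$, at cost $J(\mu)$. A tilt of small cut norm steers each entry separately, at the usual quadratic cost. Some means cannot be reached with $\alpha\sigma(\theta)<1$, and these require condensation.

For cliques, a barrier argument repairs the few pairs that end outside $A$. Theorem~\ref{t.ramsey} then follows from an inequality for $J$ and a fixed point theorem.

\section{Estimating Graphon Deviation Probability}\label{s.ldp}

\subsection{Lower bounds}

For $\alpha<\infty$, call a field \emph{regular} if it is a step field and each of its laws has a smooth density with compact support disjoint from $\partial A$. For $\alpha=\infty$, call it regular if $\rho=\gamma_\mu$ for a step kernel $\mu$.

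\begin{lemma}\label{l.reg}
If $\cI(\rho)<\infty$, there are regular fields $\rho^k$ with $\limsup\cI(\rho^k)\le\cI(\rho)$ and $\rho^k(A)\to\rho(A)$ in $L^1$. If $\rho(A)\equiv1$, we can take $\rho^k(A)\equiv1$.
\end{lemma}

\begin{proof}
For $\alpha=\infty$, average $\mu$ over fine blocks. For $\alpha<\infty$, average $\rho$ over fine blocks and use
\[
\cI(\rho)=\iint H(\rho_{uv}|\gamma_0)+J(\mu)-\tfrac12\|\mu\|_2^2 .
\]
The first two terms do not increase, and the third converges.

Now restrict each of the finitely many laws to a large compact set that avoids $\partial A$ and on which its density is bounded. Normalize and mollify. To restore the mean exactly, multiply the density by $1+\xi\cdot(\chi-\E\chi)$, where $\xi$ is small and $\chi\in C_c^\infty(\R^r;\R^r)$ is fixed with $\mathrm{Cov}(z,\chi(z))$ invertible. These operations change the entropy and the mass of $A$ arbitrarily little, and they preserve $\rho(A)\equiv1$.
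\end{proof}

\begin{proposition}\label{p.low}
Let $\rho$ be regular with $\cI(\rho)<\infty$, and let $\delta>0$. Then
\[
\PP\big(\cut{G-\rho(A)}\le\delta\big)\ge\exp\big(-v_n(\cI(\rho)+o(1))\big).
\]
If $\alpha<\infty$ and $F$ is the union of the supports of the $\rho_{uv}$, the same bound holds for the event $\|\dist(S,F)\|_2\le\delta$, where the distance is taken entrywise.
\end{proposition}

\begin{proof}
Work in the finite dimensional space of step kernels on the partition of $\rho$. There $\sigma$ is the support function of the compact set
\[
\cK=\overline{\mathrm{conv}}\big(\{0\}\cup\{\kappa[\phi]/(2\Ent\phi):\phi\text{ a step profile}\}\big).
\]
Suppose first that $\alpha<\infty$, and fix a small $\varepsilon>0$.

\emph{Step 1: the mean.} Let $\theta$ maximize $\ip\theta\mu-\Lambda(\theta)-\varepsilon\|\theta\|_2^2$ subject to $\alpha\sigma(\theta)\le1-\varepsilon$. The maximum is nonnegative, so $\varepsilon\|\theta\|_2^2\le J(\mu)$. The Lagrange conditions give $s\ge0$ and $\zeta\in\cK$ with
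\[
\mu=\nabla\Lambda(\theta)+2\varepsilon\theta+s\alpha\zeta,\qquad s\alpha\ip\theta\zeta=s(1-\varepsilon).
\]
Put $c_0=\ip\theta{\nabla\Lambda(\theta)}-\Lambda(\theta)\ge0$. Pairing with $\theta$ gives $c_0+s\le J(\mu)/(1-\varepsilon)$. Choose finitely many step profiles $\phi_j$ and weights $s_j\ge0$ with
\[
\Big\|\sum_js_j\kappa[\phi_j]-s\alpha\zeta\Big\|_2\le\varepsilon,\qquad2\sum_js_j\Ent\phi_j\le s\alpha .
\]

\emph{Step 2: the fluctuations.} Let $f_{uv}$ be the density, with respect to $\gamma_0$, of the centred version of $(1-\varepsilon)\rho_{uv}+\varepsilon\gamma_{\mu(u,v)}$. We use F\"ollmer's drift (see~\cite{Leh}),
\[
g(t,u,v,z)=\nabla_z\log\E f_{uv}(z+B_{1-t}).
\]
It is bounded and Lipschitz, and $Z_1^{uv}$ has law $f_{uv}\gamma_0$. Moreover,
\[
\frac12\E\int_0^1|g(t,u,v,Z_t^{uv})|^2dt=H(f_{uv}\gamma_0|\gamma_0)\le H(\rho_{uv}|\gamma_{\mu(u,v)}),\qquad\E g(t,u,v,Z_t^{uv})=\E Z_1^{uv}=0 .
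\]

\emph{Step 3: the change of measure.} Define $\Q$ one coordinate at a time, with $g_l$ and $R_l$ as in~\eqref{e.R}. First, for each $j$, draw $\lfloor s_j\sqrt d\rfloor$ coordinates from the product law with profile $\phi_j$. These contribute $\sum_js_j\kappa[\phi_j]+o(1)$ to $\frac1d\sum_la_l$, and at most $(s+o(1))v_n$ to $\cH$. For each remaining $l$, take $Q_l=Q_{\theta+g_l}$ if $\alpha\sigma(\theta+g_l)\le1-\varepsilon/2$, and $Q_l=\pi^n$ otherwise.

By Lemma~\ref{l.one}, the latter coordinates have bounded $a_l$ and $h(Q_l)$, so $\cH=O(v_n)$. Lemma~\ref{l.noise}(c) gives $\cut{g_{\lceil td\rceil}}\to0$ in probability for each $t$. Hence, on average over these coordinates, Lemmas~\ref{l.pert} and~\ref{l.one} and the equality in~\eqref{e.dv} give
\[
a_l=\nabla\Lambda(\theta)+g_l+o(1)\ \text{ in }L^2,\qquad h(Q_l)=c_0+\tfrac12\|g_l\|_2^2+o(1).
\]
Summing over $l$, we obtain
\[
\limsup\cH/v_n\le\cI(\rho)/(1-\varepsilon),\qquad\limsup\E_\Q\|S-\mu-R_d\|_2\le C\sqrt\varepsilon .
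\]

\emph{Step 4: conclusion.} Approximate $\mathbf 1_A$ from above and below by Lipschitz functions, and apply Lemma~\ref{l.noise}(c). The first event then has $\Q$-probability tending to $1$ as $n\to\infty$ and then $\varepsilon\to0$. The entries of $R_d$ have bounded fourth moments, so $\limsup\E_\Q\|\dist(\mu+R_d,F)\|_2^2\le C\varepsilon$. Thus the second event has the same property. Both bounds follow from $-\log\PP(\cE)\le(\cH+\log2)/\Q(\cE)$.

If $\alpha=\infty$, then $\mu\in J(\mu)\cK$ by separation. Choose $\sum_js_j\kappa[\phi_j]$ within $\varepsilon$ of $\mu$, with $2\sum_js_j\Ent\phi_j\le J(\mu)$. Use only the product coordinates of Step 3 and leave the others untilted. Then $\cH\le(J(\mu)+o(1))v_n$, and Step 4 applies with $g=0$.
\end{proof}

\subsection{Upper bounds}

\begin{proposition}\label{p.up}
Let $\cE_n$ be events determined by $S$, and suppose $c_*:=\liminf-v_n^{-1}\log\PP(\cE_n)<\infty$. Then there is a field $\rho$ with $\cI(\rho)\le c_*$ such that $\rho(A)$ is a subsequential limit of graphs occurring on $\cE_n$.
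\end{proposition}

\begin{proof}
\emph{Step 1: localization.} Pass to a subsequence attaining $c_*$. By Lemma~\ref{l.noise}(a), we may intersect $\cE_n$ with $\{\|S\|_2\le C\}$. Since $n=o(v_n)$, (F2) lets us also confine $(S,G)$ to a cut ball whose radius tends to $0$ slowly. Neither step changes $c_*$. By (F3), after relabelling, $(S,G)$ converges in cut norm to some $(\mu,W)$, uniformly on $\cE_n$.

Let $\Q=\PP(\cdot|\cE_n)$, and take all expectations under $\Q$. Then $\cH/v_n\to c_*$, and the $d$ coordinates are exchangeable. For uniform $(u,v)$, the law of $(u,v,S(u,v))$ converges along a subsequence to $du\,dv\,\rho_{uv}(dz)$. By uniform integrability, $\rho$ has mean $\mu$. It suffices to prove $\cI(\rho)\le c_*$. Indeed, $\rho_{uv}$ is then absolutely continuous, so it does not charge $\partial A$, and $\rho(A)=W$. In Steps 2--4 we assume $\alpha<\infty$.

\emph{Step 2: the drift is macroscopically constant.} Exchangeability gives $(1-t_{l-1})a_l=\E[S|\cF_{l-1}]-S_{l-1}$. Equivalently,
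\[
(1-t_{l-1})(a_l-\mu)=\E[S-\mu|\cF_{l-1}]-\frac1d\sum_{k<l}(a_k-\mu)-M_{l-1}.
\]
By Lemma~\ref{l.noise}(d) and Gronwall's inequality, for every $\tau<1$,
\begin{equation}\label{e.const}
\max_{l\le\tau d}\E\cut{a_l-\mu}\to0 .
\end{equation}

\emph{Step 3: the cost of one coordinate.} Fix a bounded kernel $\theta$ with $\alpha\sigma(\theta)<1$. Fix a real function $\psi(u,v,z)$ that is a step kernel in $(u,v)$ and $C_c^\infty$ in $z$. Let
\[
w(t,u,v,z)=\log\int e^{\psi(u,v,z+\sqrt{1-t}\,y)}\gamma_0(dy),\qquad\text{so that}\qquad\partial_tw+\tfrac12\Delta w=-\tfrac12|\nabla w|^2 .
\]
Define the bounded predictable arrays $g_l=\nabla w(t_{l-1},\cdot,S_{l-1}-t_{l-1}\mu)$. By (F2), $g_l=\bar g_l+\eta_l$, where $\bar g_l$ has $C_\delta$ blocks, $\cut{\eta_l}\le\delta$ and $\|\eta_l\|_2\le\|g_l\|_2$. Apply~\eqref{e.dv} with $\theta+\eta_l$, and use Lemmas~\ref{l.pert} and~\ref{l.one}. Up to an error that vanishes as $n\to\infty$ and then $\delta\to0$,
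\[
h(Q_l)\ge\ip\theta\mu-\Lambda(\theta)+\ip{g_l}{a_l-\mu}-\tfrac12\|g_l\|_2^2+\ip{\eta_l}\mu+\ip{\theta-\bar g_l}{a_l-\mu}.
\]
The term $\ip{\eta_l}\mu$ is uniformly small when $\delta$ is small. The expected average of the last term over $l\le\tau d$ tends to $0$. This follows from~\eqref{e.const} after approximating $\theta$ by step kernels, which Lemma~\ref{l.noise}(a) permits.

\emph{Step 4: summation.} Taylor's formula, Lemma~\ref{l.noise}(b) and the equation for $w$ give
\[
\frac1d\sum_{l\le\tau d}\E\Big[\ip{g_l}{a_l-\mu}-\tfrac12\|g_l\|_2^2\Big]=\E\iint\big[w(\tau,\cdot,S_{\lfloor\tau d\rfloor}-\tau\mu)-w(0,\cdot,0)\big]+o(1).
\]
Given the unordered collection of coordinates, $S-S_l$ is a sum sampled without replacement. Hence $\E\|S-S_l\|_2^2\le C(1-t_l)$. Now use $\cH/v_n=\frac1d\sum_l\E h(Q_l)$, and let $n\to\infty$, $\delta\to0$ and $\tau\to1$, in this order. We get
\[
c_*\ge\ip\theta\mu-\Lambda(\theta)+\iint\Big[\int\psi\big(u,v,z-\mu(u,v)\big)\rho_{uv}(dz)-\log\int e^{\psi(u,v,\cdot)}d\gamma_0\Big]du\,dv .
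\]
By the Donsker--Varadhan formula, the supremum over $\theta$ and $\psi$ is $\cI(\rho)$.

\emph{Step 5: the case $\alpha=\infty$.} Let $m=\frac1d\sum_la_l=S-M_d$ and $\widehat H=\sum_lH_l$. Lemma~\ref{l.pin} gives, for all arrays $\theta$ at once,
\begin{equation}\label{e.lowdim}
(1-\varepsilon)^2\ip\theta m\le\sigma(\theta)\widehat H/v_n+C_\varepsilon\|\theta\|_2\sqrt{\widehat H}/n .
\end{equation}
Here $\E\widehat H=\cH=o(n^2)$. Taking expectations and letting $\varepsilon\to0$ yields $J(\mu)\le c_*$.

Choose an array $g$ with $|g|\le1$ and $\ip g{m-\mu}=\|m-\mu\|_1$, and write $g=\bar g+\eta$ as in (F2). Then $\E|\ip{\bar g}{m-\mu}|\to0$ by Lemma~\ref{l.noise}(d). By~\eqref{e.lowdim} and Lemma~\ref{l.pert}, the upper limit of $\E\ip\eta{m-\mu}$ is at most a quantity that vanishes with $\delta$. Thus $\E\|S-\mu-M_d\|_1\to0$. Lemma~\ref{l.noise}(c) with zero drift now gives $\rho=\gamma_\mu$.
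\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.ldp}]
Lemma~\ref{l.reg} and Proposition~\ref{p.low} give the lower bound for open sets. Proposition~\ref{p.up} gives the upper bound for closed sets.

Suppose $W_k\to W$ and $I(W_k)\le c$. The lower bound and a diagonal argument produce events $\cE_n$ with $c_*\le c$ on which $G\to W$. Proposition~\ref{p.up} then gives $I(W)\le c$. So $I$ is lower semicontinuous, and it is good because the space is compact.
\end{proof}

\section{Estimating Clique Probability}\label{s.clique}

\subsection{The exponent}

Proposition~\ref{p.low} controls most pairs, but a clique requires all of them. We repair the exceptions with a barrier potential in the style of Bansal and Spencer~\cite{BS}. Let $\alpha<\infty$, and group the coordinates into batches of size $k=\lceil d/n^2\rceil$. Put $N=d/k\asymp n^2$ and $D=\lfloor\delta N\rfloor$.

\begin{lemma}\label{l.repair}
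There is $c>0$ with the following property. For every $\beta>0$, all small enough $\delta>0$ and all large $n$, each array $y$ with $\|y\|_2\le\delta^2$ satisfies
\[
\PP(\|S_{kD}-y\|_\infty<\beta)\ge c^D .
\]
\end{lemma}

\begin{proof}
Let $\psi(x)=(1-|x|^2)^{-4}-1$ on the open unit ball, and $\psi=\infty$ outside it. Inside the ball,
\[
\|\nabla^2\psi\|\le C(1-|x|^2)^{-6}\le C'\big(1+|\nabla\psi|\sqrt\psi\big).
\]
After $l$ batches, put $x=(S_{kl}-ly/D)/\beta$, $\Phi=\sum_{i<j}\psi(x_{ij})$ and $\Gamma^2=\sum_{i<j}|\nabla\psi(x_{ij})|^2$. Suppose $\Phi\le\varepsilon_0N$, where $\varepsilon_0<1$ is chosen below. Then $1-|x_{ij}|^2\ge cn^{-1/2}$ for all pairs.

Let $\Delta$ be the contribution of the next batch to $S$. The variable $\sum_{i<j}\nabla\psi(x_{ij})\cdot\Delta_{ij}$ is centred with variance $\Gamma^2/N$. Lemma~\ref{l.pin} gives $\E U_\theta^4\le C\|\theta\|_2^4$, so its fourth moment is $O(\Gamma^4/N^2)$. It is therefore at most $-c\Gamma/\sqrt N$ with probability at least $2c$.

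By Hoeffding's inequality, $\|\Delta\|_\infty\le(\log n)/n$ with probability $1-o(1)$. Also $\|y\|_\infty/D=O(1/n)$. So each $1-|x_{ij}|^2$ changes by a factor $1+o(1)$ during the step. Expand $\Phi$ to second order, and bound the second order term by Markov's inequality. With probability at least $c$, the increment of $\Phi$ is at most
\[
-\frac{c\Gamma}{\beta\sqrt N}+\frac{\Gamma n\delta^2}{\beta D}+\frac C{\beta^2N}\Big(n^2+\Gamma\sqrt{\varepsilon_0N}\Big).
\]
For small $\varepsilon_0=\varepsilon_0(\beta)$ and small $\delta$, this is at most $C/\beta^2$. Initially $\Phi=0$. If $C\delta/\beta^2\le\varepsilon_0$, then $\Phi\le\varepsilon_0N$ holds through all $D$ steps with probability at least $c^D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.clique}]
The upper bound on the probability is Proposition~\ref{p.up}. For the lower bound, Lemma~\ref{l.reg} lets us take a regular $\rho$ with $\rho(A)\equiv1$. Its support $F$ is a compact subset of the interior of $A$. Choose $\beta>0$ so that the closed neighbourhood $F^{3\beta}$ lies in $A$.

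Condition on $\cE=\{\|\dist(S,F)\|_2\le\delta^2/4\}$. By exchangeability, $S_{d-kD}=(1-kD/d)S+\xi$, where $\xi$ is the error in sampling without replacement. Hoeffding's inequality gives $\E(|\xi_{ij}|-\beta)_+^2\le e^{-c/\delta}$ for small $\delta$. For such $\delta$ we also have, entrywise,
\[
\dist(S_{d-kD},F^{2\beta})\le2\dist(S,F)+(|\xi|-\beta)_+ .
\]
Hence $\|\dist(S_{d-kD},F^{2\beta})\|_2\le\delta^2$ with $\PP$-probability at least $\PP(\cE)/2$.

On this event, apply Lemma~\ref{l.repair} to the last $kD$ coordinates, with $y$ the displacement from $S_{d-kD}$ to $F^{2\beta}$. We obtain $\PP(G\text{ is complete})\ge\frac12c^D\PP(\cE)$. Now use Proposition~\ref{p.low} and let $\delta\to0$.

Finally, let $A$ be convex. By entropy duality, the infimum of $H(\nu|\gamma_m)$ over laws $\nu$ on $A$ with mean $m$ is
\[
\sup_{\xi\in\R^r}\Big\{-\log\int e^{\xi\cdot z}\mathbf 1_A(m+z)\,\gamma_0(dz)\Big\}.
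\]
This is convex in $m$ by Pr\'ekopa's theorem. Since averaging does not increase $J$, constant fields suffice.
\end{proof}

\subsection{Two colours}

Let $0<\alpha<\infty$ and identify $\R^r$ with the constant kernels. Let $\Lambda_0(\theta)=\alpha^{-2}\tr L(\alpha T_\theta)$, with no constraint on $\sigma$, and let $J_0$ be its convex conjugate on $\R^r$. Then $J\le J_0$ on constant kernels, and $J_0(0)=0$.

The level sets of $J_0$ may be shifted relative to Gaussian ones. The next lemma shows that they are never narrower.

\begin{lemma}\label{l.width}
For every $g\in\R^r$ there is $b\in\R^r$ with $J_0(b+g)\le|g|^2/2$ and $J_0(b-g)\le|g|^2/2$.
\end{lemma}

\begin{proof}
We may assume $s=|g|>0$. By Lagrange duality, the compact convex set $P=\{J_0\le s^2/2\}$ has support function
\[
h_P(e)=\inf_{t>0}\frac{\Lambda_0(te)+s^2/2}t .
\]
It suffices to show that $h_P(e)+h_P(-e)\ge2s$ for all unit vectors $e$, since then $2g\in P-P$.

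The conjugate of $L$ is $L^*(y)=y-\log(1+y)$. For $x\ne0$, put $y_\pm=x\coth x-1\pm x$, so that $1+y_\pm=xe^{\pm x}/\sinh x$. Then
\[
L^*(y_\pm)=(x\coth x-1)+\log\frac{\sinh x}x\le\frac{x^2}3+\frac{x^2}6=\frac{x^2}2 .
\]
Let $\lambda_i$ be the nonzero eigenvalues of $T_e$, so that $\sum\lambda_i^2=1$. Apply $L(\alpha\lambda_it)\ge\alpha\lambda_it\,y_\pm-L^*(y_\pm)$ with $x=x_i:=\alpha\lambda_is$, and sum over $i$. For all real $t$,
\[
\Lambda_0(te)+\frac{s^2}2\ge t(b_e\pm s),\qquad\text{where }b_e=\alpha^{-1}\sum_i\lambda_i(x_i\coth x_i-1).
\]
Thus $h_P(e)\ge b_e+s$ and $h_P(-e)\ge-b_e+s$.
\end{proof}

We use Browder's fixed point theorem~\cite{Bro} in the following form. Suppose each point $b$ of a compact convex set $\mathcal B\subset\R^r$ is assigned a nonempty convex set $\Psi(b)\subset\mathcal B$, and each set $\{b:b'\in\Psi(b)\}$ is relatively open. Then $b\in\Psi(b)$ for some $b$.

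\begin{proof}[Proof of Theorem~\ref{t.ramsey}]
Passing to subsequences, we may assume $\alpha_n\to\alpha<\infty$. By Theorem~\ref{t.clique}, we must show that $\min(\cC(A),\cC(A^c))\le\log2$. For $\alpha=0$ this is clear, because $\cC(A)=-\log\gamma_0(A)$. Let $\alpha>0$.

Call a colour $B\in\{A,A^c\}$ \emph{heavy} at $b\in\R^r$ if $\gamma_b(B)\ge1/2$. Let $b+g_B(b)$ be the mean of $\gamma_b(\cdot|B)$; the function $g_B$ is continuous. If $B$ is heavy at $b$, then
\begin{equation}\label{e.heavy}
0\le H\big(\gamma_b(\cdot|B)\,\big|\,\gamma_{b+g_B(b)}\big)=-\log\gamma_b(B)-\tfrac12|g_B(b)|^2\le\log2-\tfrac12|g_B(b)|^2 .
\end{equation}
If both colours are heavy at $b$, then $g_{A^c}(b)=-g_A(b)$.

The continuous convex functions $J_k(m)=\sup_{|\theta|\le k}\{\theta\cdot m-\Lambda_0(\theta)\}$, $k\ge1$, increase to $J_0$. Define
\[
\Psi_k(b)=\big\{b':J_k(b'+g_B(b))<\tfrac12|g_B(b)|^2+1/k\ \text{ for every colour $B$ heavy at }b\big\}.
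\]
These sets are convex. They all lie in one closed ball $\mathcal B$, by~\eqref{e.heavy} and because $\Lambda_0$ is finite near $0$. They are nonempty: if only $B$ is heavy, take $b'=-g_B(b)$, and if both colours are heavy, use Lemma~\ref{l.width}. Every colour heavy at a point close enough to $b$ is heavy at $b$, so $\{b:b'\in\Psi_k(b)\}$ is open. Hence there are points $b_k\in\Psi_k(b_k)$.

Along a subsequence, $b_k\to b$ and the same colour $B$ is heavy at every $b_k$. Then $B$ is heavy at $b$, and monotonicity in $k$ gives $J_0(b+g_B(b))\le\frac12|g_B(b)|^2$. Adding this to~\eqref{e.heavy}, we see that the constant field $\gamma_b(\cdot|B)$ has cost at most $\log2$. Therefore $\cC(B)\le\log2$.
\end{proof}

\end{document}
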